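\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\gl}{\gimel}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\neps}{\mathrel{\not\!\varepsilon}}
\newcommand{\ZFe}{ZF$_\varepsilon$}
\newcommand{\tv}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\rem}[1]{\smallskip\noindent{\small{\bfseries Remark.} #1\par}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of Krivine's theorem\\
on classical realizability models of ZF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small{\bfseries Abstract.} J.-L.~Krivine proved in~\cite{structure} that each classical realizability model of ZF has a transitive subclass which contains all its ordinals and is an elementary extension of the ground model. We give a short proof of this theorem.\\
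By reflection, there is a proper class of ordinals on which the truth value of ``the rank of $\gl V_\lambda$ is at most that of $\gl V_\mu$'' depends only on whether $\lambda\le\mu$. This one fact gives both an ultrafilter on the characteristic Boolean algebra $\gl2$ and an embedding of the quotient model into the ordinals. Mostowski's collapsing theorem does the rest.\\
As a complement, we show that the theorem remains true without any form of choice in the ground model.\par}

\section*{Introduction}

The setting is that of~\cite{structure}. The \emph{ground model} $\M$ satisfies ZF and the \emph{choice principle}: its universe is well ordered by a relation $\triangleleft$, which may occur in the axiom schemes. This covers the case V = L. We fix in $\M$ an arbitrary realizability algebra, with set of stacks~$\Pi$.

The language of \ZFe\ has the relation symbols $\neps,\notin,\subset$, and a function symbol for each functional relation defined in $\M$ (parameters are allowed). A closed formula $F$ with parameters in $\M$ has a \emph{truth value} $\|F\|\subset\Pi$. We write $\xi\Vdash F$ if the process $\xi\star\pi$ is in the pole for all $\pi\in\|F\|$, and we call $F$ \emph{realized} if $\xi\Vdash F$ for some proof-like term $\xi$. The clauses we need are:
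\begin{gather*}
\|\bot\|=\Pi\;;\qquad \|a\neps b\|=\{\pi\in\Pi\;;\;(a,\pi)\in b\}\;;\\
\|a\ne b\|=\Pi\ \text{ if }a=b,\ \text{ and }\emptyset\text{ otherwise}\;;\\
\|F\to G\|=\{\xi\cdot\pi\;;\;\xi\Vdash F,\ \pi\in\|G\|\}\;;\qquad
\|\forall x\,F[x]\|=\textstyle\bigcup_a\|F[a]\|.
\end{gather*}
The formulas $x\eps y$, $x\in y$, $x=y$ are the negations of $x\neps y$, $x\notin y$, $x\ne y$. Extensional equivalence $x\simeq y$ means $x\subset y\land y\subset x$.

We take for granted only the following basic results of the theory (\cite{algII}; see also \cite[\S2]{fullAC}).
\begin{itemize}
\item The realized formulas are closed under classical deduction. They include the axioms of equality for $=$, and the axioms of \ZFe. Among these are $x\in y\leftrightarrow(\exists z\eps y)(x\simeq z)$ and the schemes of comprehension, collection and induction for $\varepsilon$.
\item \ZFe\ proves the axioms of ZF for $\in$, with $\simeq$ as equality.
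\end{itemize}
We denote by $\N$ any two-valued model of the realized formulas, and by $\N_\in$ the model of ZF given by $\in$ and $\simeq$. By completeness, a formula which we prove in every such $\N$ is realized.

Our goal is theorem~\ref{main}: \emph{$\N_\in$ has a transitive subclass which contains the ordinals and is an elementary extension of $\M$.}

In~\cite{structure}, Krivine obtains this class as the quotient $\M_\D$ of $\N$ by an ultrafilter $\D$ on $\gl2$. To show that $\D$ is an ultrafilter, he develops rank functions in the absence of extensionality, and uses a weak choice scheme together with an ordinal onto which $\gl\Pi$ cannot be mapped. A second argument, on an ordered sum of two relations, shows that $\M_\D$ is well founded. The details of the collapse are postponed in the arXiv version. In~\cite{fullAC}, he notes that the existence proof for $\D$ is ``not so simple'', and avoids it for an algebra $\gl2$ with four elements. We know of no other proof of the general case.

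We keep Krivine's model $\M_\D$ and his proof that it is an elementary extension of~$\M$. The rest is replaced by theorem~\ref{homog}, which lets us read $\D$ off the ordering of the ordinals of $\N_\in$, so that well-foundedness holds by construction. Two classical ideas are used. Theorem~\ref{homog} rests on the closure argument of the L\'evy--Montague reflection principle, applied to the bounds on quantifiers by which Krivine realizes collection. The passage from a total preorder to an ultrafilter follows the pattern of Arrow's theorem, in the form due to Kirman and Sondermann~\cite{KS}.

\section*{Function symbols}

We use the symbol $\gl E=E\times\Pi$. Thus $\|a\neps\gl E\|$ is $\Pi$ if $a\in E$, and $\emptyset$ otherwise. For a formula $F[\vec x]$ of the language of $\M$, the symbol $\tv{F[\vec x]}$ is its characteristic function in $\M$, with values in $2=\{0,1\}$. The Boolean operations are symbols of this kind; for instance, $\alpha\land\beta$ is $\tv{\alpha=1\land\beta=1}$.

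\begin{lemma}\label{transfer}\ \\
i)~~If $\|F[\vec a]\|=\|G[\vec a]\|$ for all $\vec a$ in $\M$, then $\N\models\forall\vec x\,(F[\vec x]\leftrightarrow G[\vec x])$.\\
ii)~~Let $t,t'$ be terms built with function symbols. If $\forall\vec x\,\exists y\,(t=t')$ holds in $\M$, it holds in $\N$. In particular, the identities of $\M$ hold in $\N$.\\
iii)~~In $\N$, every $\tv{F[\vec x]}$ is an $\varepsilon$-element of $\gl2$, and every identity true on $\{0,1\}$ is true on $\gl2$. Hence $\gl2$ is a Boolean algebra.
\end{lemma}
i)~~The identity combinator realizes both implications.

ii)~~For all values of $\vec x$ in $\M$, we have $\|\forall y\,(t\ne t')\|=\Pi=\|\bot\|$. Apply (i).

iii)~~We have $\|a\neps\gl2\|=\|a\ne\tv{a=1}\|$ for all $a$. By (i), $\alpha\eps\gl2$ is equivalent to $\alpha=\tv{\alpha=1}$. Now apply (ii), first to the identity $\tv{F}=\tv{\tv{F}=1}$, then to the given identity with each variable $\alpha$ replaced by $\tv{\alpha=1}$.
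\qed

\section*{A well founded preorder}

{\bfseries Notation.} We write $\rho(u)$ for the rank of $u$ \emph{in $\N_\in$}. This is not a function symbol: $\rho(u)\le\rho(v)$ abbreviates a fixed formula of ZF. The $\in$-elements of $X$ are its $\varepsilon$-elements up to $\simeq$, so $\rho(X)$ is the least ordinal above all $\rho(u)$ with $u\eps X$. We set:
\begin{align*}
H[u,Y]&\equiv\forall v\,(\rho(u)\le\rho(v)\to v\neps Y),\\
X\preceq Y&\equiv\forall u\,(H[u,Y]\to u\neps X).
\end{align*}
In $\N$, the first formula says that $\rho(Y)\le\rho(u)$. Therefore the second says that $\rho(X)\le\rho(Y)$.

\begin{theorem}\label{homog}
In $\M$, there are a proper class $C$ of ordinals and sets $P,Q\subset\Pi$ such that, for all $\lambda,\mu\in C$:
\[
\|\gl V_\lambda\preceq\gl V_\mu\|=P\ \text{ if }\lambda\le\mu\;;\qquad
\|\gl V_\lambda\preceq\gl V_\mu\|=Q\ \text{ if }\lambda>\mu.
\]
\end{theorem}
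We work in $\M$. For any formula $G[z,a]$ and any set $E$, we have:
\begin{equation}\label{bounded}
\|\forall z\,(G[z,a]\to z\neps\gl E)\|=\bigcup_{z\in E}\|\neg G[z,a]\|.
\end{equation}
Since $\Pi$ is a set, collection gives a least ordinal $g(a)$ such that this union equals $\|\forall z\,\neg G[z,a]\|$ whenever $E\supset V_{g(a)}$. Let $g_1,g_2$ be the functions obtained in this way from the formulas $\rho(a)\le\rho(z)$ and $H[z,\gl a]$ respectively.

Let $C_0$ be the class of ordinals $\lambda$ such that $g_1(a),g_2(a)\le\lambda$ for all $a\in V_\lambda$. It is unbounded: given $\lambda_0$, let $\lambda_{n+1}$ be the least ordinal above $\lambda_n$ and above all $g_i(a)$ with $a\in V_{\lambda_n}$; then $\sup_n\lambda_n\in C_0$. Now let $\lambda,\mu\in C_0$.

Suppose $\lambda\le\mu$. For $u\in V_\lambda$ we have $g_1(u)\le\mu$, so $\|H[u,\gl V_\mu]\|=\|\forall z\,\neg(\rho(u)\le\rho(z))\|$, which does not depend on $\mu$. By~\eqref{bounded}, neither does
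\[
\|\gl V_\lambda\preceq\gl V_\mu\|=\bigcup_{u\in V_\lambda}\|\neg H[u,\gl V_\mu]\|.
\]
Call this set $P_\lambda$.

Suppose $\lambda>\mu$. Then $V_\mu\in V_\lambda$, so $g_2(V_\mu)\le\lambda$ and
\[
\|\gl V_\lambda\preceq\gl V_\mu\|=\|\forall z\,\neg H[z,\gl V_\mu]\|,
\]
which does not depend on $\lambda$. Call this set $Q_\mu$.

The map $\lambda\mapsto(P_\lambda,Q_\lambda)$ sends the proper class $C_0$ into the set $\mathcal{P}(\Pi)^2$. It therefore takes some value $(P,Q)$ on a proper class $C$.
\qed

{\bfseries Definitions.} Order $\M$ by comparing ranks first and then using $\triangleleft$. We obtain a well ordering $\tle$ which extends $\in$ and whose proper initial segments are sets. Let $x\mapsto\lambda_x$ be the increasing bijection from $(\M,\tle)$ onto $C$. We define a function symbol $\wt x$, an ordinal $r(x)$ of $\N_\in$, and a formula $\D[\alpha]$:
\[
\wt x=\gl V_{\lambda_x}\;;\qquad r(x)=\rho(\wt x)\;;\qquad\D[\alpha]\equiv\wt1\preceq\wt\alpha.
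\]
Thus $\D[\alpha]$ means $r(1)\le r(\alpha)$. We abbreviate $\D[\tv{F}]$ to $\D\tv{F}$.

\begin{theorem}\label{preorder}
In $\N$:\\
i)~~$r(x)\le r(y)\leftrightarrow\D\tv{x\tle y}$, for all $x,y$.\\
ii)~~The values of $r$ are unbounded in the ordinals of $\N_\in$.
\end{theorem}
i)~~By theorem~\ref{homog}, $\|\D[1]\|=P$ and $\|\D[0]\|=Q$. For $a,b$ in $\M$, the same theorem shows that $\|\wt a\preceq\wt b\|$ is $P$ if $a\tle b$, and $Q$ otherwise. So $\|\wt a\preceq\wt b\|=\|\D\tv{a\tle b}\|$, and lemma~\ref{transfer}(i) applies.

ii)~~Each $a$ of $\M$ belongs to some $V_{\lambda_b}$, so $\|\forall x\,(a\neps\wt x)\|=\|\bot\|$. By lemma~\ref{transfer}(i), for every $u$ in $\N$ there is an $x$ with $u\eps\wt x$, and then $\rho(u)<r(x)$.
\qed

\section*{An ultrafilter on $\gl2$}

\begin{theorem}\label{ultra}
In $\N$, the set $\D=\{\alpha\eps\gl2\;;\;\D[\alpha]\}$ is an ultrafilter.
\end{theorem}
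The identity $\tv{\alpha\tle\beta}=\neg\alpha\lor\beta$ is true on $\{0,1\}$, hence on $\gl2$. So, for $\alpha,\beta\eps\gl2$, theorem~\ref{preorder}(i) reads:
\[
r(\alpha)\le r(\beta)\ \leftrightarrow\ \D[\neg\alpha\lor\beta].
\]
Clearly $\D[1]$. If $\D[\alpha]$ and $\D[\neg\alpha\lor\beta]$, then $r(1)\le r(\alpha)\le r(\beta)$, so $\D[\beta]$. A subset of a Boolean algebra which contains $1$ and is closed under modus ponens is a filter; thus $\D$ is a filter.

It is proper, since otherwise $r$ would be constant by theorem~\ref{preorder}(i), contrary to theorem~\ref{preorder}(ii).

Finally, $r(\neg\alpha)\le r(\alpha)$ or $r(\alpha)\le r(\neg\alpha)$; that is, $\D[\alpha]$ or $\D[\neg\alpha]$.
\qed

\section*{The model $\M_\D$}

As in~\cite{structure}, $\M_\D$ is the class of all individuals of $\N$, with membership and equality interpreted by
\[
x\in_\D y\equiv\D\tv{x\in y}\;;\qquad x=_\D y\equiv\D\tv{x=y}.
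\]

\begin{theorem}\label{los}
For each formula $F[\vec x]$ of ZF, we have in $\N$: \ $(\M_\D\models F[\vec x])\leftrightarrow\D\tv{F[\vec x]}$.\\
Consequently, $\M_\D$ is an elementary extension of $\M$.
\end{theorem}
We argue by induction on $F$, written with $\in,=,\bot,\to,\forall$. The atomic case is the definition. The cases of $\bot$ and $\to$ follow from theorem~\ref{ultra} and the identities $\tv{\bot}=0$ and $\tv{F\to G}=\neg\tv{F}\lor\tv{G}$.

For $\forall y\,G[\vec x,y]$, lemma~\ref{transfer}(ii) shows that, in $\N$, the inequality $\tv{\forall y\,G[\vec x,y]}\le\tv{G[\vec x,y]}$ holds for every $y$ and is an equality for some $y$. So $\D\tv{\forall y\,G[\vec x,y]}$ is equivalent to $\forall y\,\D\tv{G[\vec x,y]}$, as required.

If $\vec a$ is in $\M$, then $\tv{F[\vec a]}$ is $1$ or $0$ according as $\M$ satisfies $F[\vec a]$ or not. This gives the last assertion. In particular, $=_\D$ is a congruence for $\in_\D$, and $\M_\D$ satisfies ZF.
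\qed

\begin{theorem}\label{embed}
In $\N$, for all $x,y$:\\
i)~~$y\in_\D x\to r(y)<r(x)$. Hence $\M_\D$ is well founded.\\
ii)~~$x=_\D y\leftrightarrow r(x)\simeq r(y)$.
\end{theorem}
Apply theorems~\ref{preorder}(i) and~\ref{ultra} to the identities
\[
\tv{y\in x}\land\tv{x\tle y}=0\;;\qquad\tv{x=y}=\tv{x\tle y}\land\tv{y\tle x}.
\]
\qed

\begin{theorem}\label{main}
$\M_\D$ is isomorphic to a transitive class $\W$ of $\N_\in$, definable in $\N$, which contains all the ordinals of $\N_\in$. This class is an elementary extension of $\M$.
\end{theorem}
Let $A$ be the class of ordinals of $\N_\in$ of the form $r(x)$. Define a relation $R$ on $A$ by $r(y)\mathrel{R}r(x)\leftrightarrow y\in_\D x$. By theorem~\ref{embed}(ii), $R$ is well defined and $r$ is an isomorphism from $\M_\D$ onto $(A,R)$.

The predicates $A,R$ are definable in $\N$ and compatible with $\simeq$, so they may be used in the schemes of ZF in $\N_\in$. Indeed, let $F$ be any formula compatible with $\simeq$. The $\in$-elements of $\{x\eps a\;;\;F[x]\}$ are the $x\in a$ such that $F[x]$, which gives comprehension. A set which collects witnesses for the $\varepsilon$-elements of $a$ also does so for its $\in$-elements, which gives collection.

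By theorem~\ref{embed}(i), $R$ is contained in the strict ordering of the ordinals. So it is well founded, and the $R$-predecessors of any point form a set. It is extensional by theorem~\ref{los}. Mostowski's theorem \cite[Theorem~6.15]{jech} states that a class with such a relation is isomorphic to a transitive class with $\in$. Applied in $\N_\in$, it gives $\W$.

By theorem~\ref{los}, $\W$ is an elementary extension of $\M$, and so a transitive model of ZF. By theorem~\ref{preorder}(ii), $A$ is a proper class, and therefore so is $\W$. The ranks of the elements of $\W$ belong to $\W$ and are unbounded; by transitivity, $\W$ contains every ordinal.
\qed

\begin{corollary}
The constructible universe of $\N_\in$ is an elementary extension of that of~$\M$.
\end{corollary}
Since $\W$ is an inner model of $\N_\in$, both have the same constructible sets. Restrict the elementary embedding of $\M$ into $\W$ to $L^\M$.
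\qed

\rem{The ultrafilter $\D$ is that of~\cite{structure}, which consists of the $\alpha$ for which the relation $\tv{y\in\Cl(x)}\ge\alpha$ is well founded ($\Cl$ is the transitive closure). Indeed, if $\D[\alpha]$, this relation implies $r(y)<r(x)$, as in theorem~\ref{embed}(i). So one ultrafilter is included in the other, and they are equal.}

\rem{We also recover Krivine's result that $\D\tv{y\sqsubset x}$ is well founded for every well founded relation $\sqsubset$ of $\M$. In $\M$, let $h(X,x)$ be the rank of $x$ for the restriction of $\sqsubset$ to $\Cl(X)$, and $0$ if $x$ is not in $\Cl(X)$. In $\N$, $x\eps X$ implies $\tv{x\in\Cl(X)}=1$, because $\|x\neps X\|\subset\|\tv{x\in\Cl(X)}\ne1\|$. So, for $x,y\eps X$, the relation $\D\tv{y\sqsubset x}$ implies $h(X,y)\in_\D h(X,x)$. Hence any $x\eps X$ for which $r(h(X,x))$ is least is minimal in $X$.}

\section*{Ground models without choice}

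The proof of Krivine's theorem is now complete. In this section we strengthen it, by writing down the collapse explicitly. The basic results quoted in the introduction do not need choice in $\M$ (see also~\cite{guide}).

\begin{theorem}
Theorem~\ref{main} holds for every ground model of ZF, and the isomorphism is given by a function symbol $\Phi$.
\end{theorem}
Let $x\tle y$ now mean that $\mathrm{rank}(x)\le\mathrm{rank}(y)$ in $\M$, and let $\lambda_x$ be the element of $C$ with index $\mathrm{rank}(x)$. Theorems~\ref{homog} to~\ref{embed} keep their proofs, except that in theorem~\ref{embed}(ii) only the implication $x=_\D y\to r(x)\simeq r(y)$ remains.

Say that $v$ \emph{covers} $y$ if $r(y)\le\rho(v)$, and let $G[x,y,v]$ be the formula ``$y\in_\D x$ and $v$ covers $y$''. In $\M$, let $s(x,y)$ be $y$ if $y\in x$, and $\emptyset$ otherwise. Define, by recursion on the rank of $u$:
\[
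c(u,x)=\{(c(v,y),\xi\cdot\pi)\;;\;\pi\in\Pi,\ (v,\pi)\in u,\ y\in x\cup\{\emptyset\},\ \xi\Vdash G[x,y,v]\}.
\]
We use the connective $t=t'\hookrightarrow F$, whose truth value is $\|F\|$ if $t=t'$ and $\emptyset$ otherwise; it is equivalent to $t=t'\to F$ \cite[\S2]{fullAC}. The formula $z\neps c(u,x)$ has the same truth value as
\[
\forall v\,\forall y\,\big(z=c(v,s(x,y))\hookrightarrow(G[x,s(x,y),v]\to v\neps u)\big),
\]
so the two are equivalent in $\N$. If $u$ covers $x$, it follows that:

(a)~~Each $\varepsilon$-element of $c(u,x)$ has the form $c(v,y)$, where $v\eps u$, $y\in_\D x$ and $v$ covers~$y$.

(b)~~For each $y_0\in_\D x$, there is such an $\varepsilon$-element with $y=_\D y_0$.

For (b), take $y=s(x,y_0)$. Then $y=_\D y_0$, because $\tv{y_0\in x}\le\tv{s(x,y_0)=y_0}$. So $y\in_\D x$ and $r(y)<r(x)\le\rho(u)$, and some $v\eps u$ covers $y$.

We claim that, whenever $u$ covers $x$ and $u'$ covers $x'$:
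\[
c(u,x)\simeq c(u',x')\ \leftrightarrow\ x=_\D x'.
\]
We use $\varepsilon$-induction on $u$. The left side says that each $\varepsilon$-element of either set is equivalent to an $\varepsilon$-element of the other. By (a), (b) and the induction hypothesis, this holds exactly when $x$ and $x'$ have the same $\in_\D$-elements. The claim follows by extensionality in $\M_\D$.

Set $\Phi(x)=c(\wt x,x)$; note that $\wt x$ covers $x$. By the claim, $\Phi(x)\simeq\Phi(x')\leftrightarrow x=_\D x'$. With (a) and (b), it also shows that the $\in$-elements of $\Phi(x)$ are, up to $\simeq$, the $\Phi(y)$ with $y\in_\D x$. So $\Phi$ is an isomorphism from $\M_\D$ onto a transitive class $\W$. This class is proper, since $r(x)$ depends only on $\Phi(x)$ up to $\simeq$, and $r$ is unbounded. We conclude as in theorem~\ref{main}.
\qed

\end{document}
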